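\documentclass[12pt,a4paper]{amsart}
\calclayout
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\EE{\mathbb E}
\newcommand\F{\mathbb F}
\newcommand\NN{\mathbb N}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\fm{\mathfrak m}
\newcommand\ft{\mathfrak t}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
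\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\coker}{coker}

\title[Quiver DT/relative GW correspondence without acyclicity]
{Quiver Donaldson-Thomas/Relative Gromov-Witten correspondence without acyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bousseau's correspondence between refined Donaldson-Thomas invariants of quivers and higher genus relative Gromov-Witten invariants of surfaces assumes that the quiver is acyclic. We remove this assumption, for all log Calabi-Yau surfaces with maximal boundary, by equipping the quiver with a potential made of Massey products on an elliptic curve. A generic potential does not work in general.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the result}

Consider a smooth projective surface $Y$ over $\CC$ with an anticanonical divisor $D_1+D_2$, where $D_1$ and $D_2$ are smooth curves meeting transversally in two points. Fix a class $\beta\in H_2(Y,\Z)$ of positive degree on both curves. Let $N_{g,\beta}^{Y/D_1}$ be the integral of $(-1)^g\lambda_g$ over the virtual class of genus $g$ stable maps of class $\beta$ which are maximally tangent to $D_1$ and pass through $\beta\cdot D_2$ general points.

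Using a toric model of a blow-up of $Y$, Bousseau \cite{Bou21} attaches to these data a quiver $Q_\beta^{Y/D_1}$ and a dimension vector $d(\beta)$. His main theorem, which extends a result of Reineke and Weist \cite{RW}, expresses the $N_{g,\beta}^{Y/D_1}$ through a refined Donaldson-Thomas invariant of this quiver, provided that the quiver is acyclic. This is a real restriction. If $D_1^2<0$ and $\beta\cdot D_2$ is large, no toric model gives an acyclic quiver (Section \ref{ex_negative}).

We construct a potential $W$ on $Q_\beta^{Y/D_1}$ for which the correspondence always holds. Let $\Omega_\beta^{Y/D_1}(q^{\frac12})$ be the refined Donaldson-Thomas invariant of $(Q_\beta^{Y/D_1},W)$, for the dimension vector $d(\beta)$ and the anti-attractor stability. It is zero by convention if $d(\beta)$ has a negative entry. By the refined invariant we mean the $\chi_y$-genus of the motivic invariant.

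\begin{thm}\label{thm_relative}
For all $Y$, $D_1$, $D_2$, $\beta$ as above and for every toric model, we have, with $q=e^{i\hbar}$,
\[
\Omega_\beta^{Y/D_1}(q^{\frac12})=(-1)^{\beta\cdot D_1+1}\,2\sin\Big(\frac\hbar2\Big)
\bigg(\frac{\hbar}{2\sin(\frac\hbar2)}\bigg)^{\beta\cdot D_2}
\sum_{g\geqslant0}N_{g,\beta}^{Y/D_1}\hbar^{2g-1}\,.
\]
In particular, $\Omega_\beta^{Y/D_1}(1)=(-1)^{\beta\cdot D_1+1}N_{0,\beta}^{Y/D_1}$.
\end{thm}

For an acyclic quiver, $W=0$ and this is Theorem 1.2 of \cite{Bou21}.

\textbf{Example:} Three of the ten examples of \cite[\S6]{Bou21} have oriented cycles. Each of them has $r$ arrows $a_1,\dots,a_r$ from a first vertex to a second one, and paths $c_jb_j$ of length two going back through the remaining vertices. Our potential is
\[ W=\sum_{j}\sum_{i=1}^r\sigma_i(p_j)\,c_jb_ja_i\,,\]
where $\sigma_1,\dots,\sigma_r$ is a basis of sections of a line bundle of degree $r$ on an elliptic curve, and the $p_j$ are very general points of this curve.

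Theorem \ref{thm_relative} comes from a result about all log Calabi-Yau surfaces with maximal boundary. A toric model of such a surface is given by a tuple $\fm$ of primitive vectors of $\Z^2$, which defines a quiver $Q_\fm$.

\begin{thm}\label{thm_log_intro}
For every $\fm$, the quiver $Q_\fm$ has a potential with the following properties. For every dimension vector outside the kernel of the skew-symmetric form, primitive or not, the refined anti-attractor invariant computes the corresponding maximal tangency log Gromov-Witten invariants in all genera. The refined attractor invariants vanish, except for those of the vertices.
\end{thm}

The precise statement is Theorem \ref{thm_main}. It solves the problem, raised in \cite[\S8.5]{Bou20}, of finding a quiver interpretation of these Gromov-Witten invariants when $Q_\fm$ has oriented cycles.

\subsection{Origin of the result}

The obvious candidate is a generic potential. It fails already for a triangular quiver, because of the extra stable representations found by Denef and Moore \cite[\S5.2.3]{DM}. For our potential such representations are still present, but in the example of Section \ref{ex_triangle} they form an elliptic curve instead of ten points, and an elliptic curve has $\chi_y$-genus zero. That example also shows that the $\chi_y$-genus cannot be replaced by the virtual Poincar\'e polynomial in Theorem \ref{thm_log_intro}.

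An elliptic curve $C$ enters because the numbers of arrows of $Q_\fm$ are determinants of vectors in $\Z^2$, and hence Euler pairings of stable objects of $D^b(C)$. Our potential is chosen so that the Donaldson-Thomas series counts iterated extensions of these objects. Sorting the extensions by their Harder-Narasimhan types on $C$ then produces the scattering diagram that computes the Gromov-Witten invariants.

\subsection{Technical content}

All our work is on the quiver side. We count points over finite fields $k$ in the derived Hall algebra of $C$, and we show that the counts are universal polynomials in $\nu=|C(k)|$. By a theorem of Katz, the $\chi_y$-genus is their value at $\nu=0$. The main point is Lemma \ref{lem_mult}: at $\nu=0$, the count of extensions of a given Harder-Narasimhan type is a product over the factors. To prove it, we write this count as a twisted trace and move the Harder-Narasimhan factors around the trace until their phases are out of range.

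\subsection{Relation with other works}

The acyclic case of Theorem \ref{thm_log_intro} is \cite[Theorem 8.13]{Bou20}, together with \cite{Bri} for the attractor invariants. The acyclic case of Theorem \ref{thm_relative} is applied to ample divisors in \cite{BW}. The closest work allowing oriented cycles is that of Arg\"uz and Bousseau \cite{AB}. They prove a genus zero correspondence in any dimension, assuming that the attractor invariants are trivial. This assumption holds for non-degenerate potentials on quivers with a green-to-red sequence \cite{Mou} and for local $\PP^2$ \cite{BDLP}; see also \cite{Xin} for local toric del Pezzo surfaces. Our result concerns surfaces only, but it needs no such assumption and covers all genera.

Relations coming from elliptic curves go back to \cite{ATV,BP}, and the passage from relations to a potential is standard \cite{Kel}. Another link between elliptic curves and rational surfaces is studied in the recent preprint \cite{Boo}. The derived Hall algebra is due to To\"en \cite{Toe}; we use the form given in \cite{KS,XX}. The relations of Section \ref{sec_hall} are variants of the Hecke and Heisenberg relations of Kapranov \cite{Kap1,Kap2}, and the algebra generated by our elements $s_y$ is a derived version of the elliptic Hall algebra of Burban and Schiffmann \cite{BS}. That a specialization of the elliptic Hall algebra is governed by the quantum torus is known from \cite{MS}.

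\subsection{Plan of the paper}

Section \ref{sec_main} defines the potential and states Theorem \ref{thm_main}. Section \ref{sec_hall} establishes commutation relations in the Hall algebra, which are used in Section \ref{sec_fact} to factor the Donaldson-Thomas series. Section \ref{sec_end} deduces the theorems, and Section \ref{sec_examples} contains examples.

\section{Main result}\label{sec_main}

\subsection{The Gromov-Witten side}

Write $\langle(a,b),(a',b')\rangle=ab'-a'b$. Let $\fm=(m_1,\dots,m_n)$ be a tuple of primitive vectors of $\Z^2$, with repetitions allowed. The quiver $Q_\fm$ has vertices $1,\dots,n$ and $\max(\langle m_i,m_j\rangle,0)$ arrows from $i$ to $j$. For $d\in\NN^n$, put $|d|=\sum_jd_j$ and $m_d=\sum_jd_jm_j$. Let $\ell_d$ be the divisibility of $m_d$, with $\ell_d=0$ if $m_d=0$.

Take a smooth projective toric surface whose fan contains the rays $-\R_{\geqslant0}m_j$, and blow up a general point of the corresponding divisor for each $j$. Call the result $Y_\fm$ and the exceptional curves $E_j$. Up to corner blow-ups and deformation, every log Calabi-Yau surface with maximal boundary arises in this way \cite[Proposition 1.3]{GHK}.

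Suppose that $m_d\neq0$, and refine the fan so that it contains $\R_{\geqslant0}m_d$. There is a unique curve class $\beta_d$ of degree $d_j$ on $E_j$, of degree $\ell_d$ on the boundary component of this ray, and of degree $0$ on the other boundary components. Let $N_{g,d}^\fm$ be the integral of $(-1)^g\lambda_g$ over the virtual class of genus $g$ stable log maps of class $\beta_d$ with a single contact point.

We use two results of Bousseau. The first takes place in the quantum torus over $\CC(\!(\hbar)\!)[\![t_1,\dots,t_n]\!]$, with $z^mz^{m'}=q^{\frac12\langle m,m'\rangle}z^{m+m'}$ and $q^{\frac12}=e^{i\hbar/2}$.

\begin{thm}[{\cite[Theorem 3.1]{Bou20}}]\label{thm_vertex}
For $m\in\Z^2$ primitive, put
\[
H_m^{\mathrm{in}}=\sum_{j:\,m_j=-m}\ \sum_{\ell\geqslant1}\frac{(-1)^{\ell-1}}{\ell}\,\frac{t_j^\ell z^{\ell m_j}}{q^{\frac\ell2}-q^{-\frac\ell2}}\,,
\qquad
H_m^{\mathrm{out}}=\sum_{d:\,m_d\in\Z_{>0}m}h_d\,t^dz^{m_d}\,,
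\]
with $h_d\in\CC(\!(\hbar)\!)$. Suppose that $\prod_m\exp(H_m^{\mathrm{out}}-H_m^{\mathrm{in}})=1$, where the factors are written from left to right in clockwise order. Then $h_d=-i\sum_gN_{g,d}^\fm\hbar^{2g-1}$.
\end{thm}

The hypothesis says that the $H_m^{\mathrm{out}}$ complete the incoming rays $H_m^{\mathrm{in}}$ to a consistent scattering diagram. Such a completion is unique, and \cite{Bou20} computes it.

Now let $Y,D_1,D_2,\beta$ be as in the Introduction. Blow up $\beta\cdot D_2$ general points of $D_2$ to get a surface $Z$, and let $\beta_Z$ be the pullback of $\beta$ minus the exceptional curves. A toric model identifies a corner blow-up of $Z$, up to deformation, with some $Y_\fm$. By definition, $Q_\beta^{Y/D_1}=Q_\fm$ and $d(\beta)_j=\beta_Z\cdot E_j$. (The vectors of \cite{Bou21} are our $-m_j$, which give the same quiver.) The second result does not involve acyclicity.

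\begin{prop}[{\cite[Propositions 3.1, 4.1 and \S5]{Bou21}}]\label{prop_points}
If $d(\beta)\notin\NN^n$, all the $N_{g,\beta}^{Y/D_1}$ vanish. Otherwise $\beta_{d(\beta)}=\beta_Z$, $\ell_{d(\beta)}=\beta\cdot D_1$, and
\[
\sum_{g\geqslant0}N_{g,d(\beta)}^\fm\hbar^{2g-1}
=\bigg(\frac{\hbar}{2\sin(\frac\hbar2)}\bigg)^{\beta\cdot D_2}\sum_{g\geqslant0}N_{g,\beta}^{Y/D_1}\hbar^{2g-1}\,.
\]
\end{prop}

The vector $d(\beta)$ is primitive, because $\beta_Z$ has degree one on an exceptional curve.

\subsection{Basics on elliptic curves}\label{sec_elliptic}

Let $C$ be an elliptic curve over a field $k$, which will be $\CC$ or a finite field. The \emph{charge} of $F\in D^b(C)$ is $\bar F=(\deg F,\rk F)$. Put
\[\chi_{\leqslant j}(F,G)=\sum_{i\leqslant j}(-1)^i\dim\Ext^i(F,G)\,.\]
The full Euler form is $\chi(F,G)=-\langle\bar F,\bar G\rangle$.

A real number $\phi$ is a \emph{phase} of a non-zero vector if this vector is a positive multiple of $(-\cos\pi\phi,\sin\pi\phi)$. Thus phases increase clockwise. For $\phi\in(0,1]$, let $\cP(\phi)$ be the abelian category of semistable sheaves whose charge has phase $\phi$, and set $\cP(\phi+1)=\cP(\phi)[1]$ for all $\phi$. In particular $\cP(1)$ consists of the torsion sheaves. We use the following facts, due to Atiyah and Mukai; see \cite[\S1]{BS}.

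\begin{itemize}
\item[(C1)] Every object is a direct sum of objects of the $\cP(\phi)$. We call the $\phi$ that occur its phases. The objects with phases in a given interval are closed under extensions. We have $\Ext^i(F,G)\simeq\Ext^{1-i}(G,F)^*$, and
\[\Ext^i(\cP(\phi),\cP(\psi))=0\quad\text{unless}\quad i-1\leqslant\phi-\psi\leqslant i\,.\]
\item[(C2)] If $\phi$ is a phase of a lattice vector, some autoequivalence permutes the categories $\cP(\psi)$ and takes $\cP(\phi)$ to $\cP(1)$. It acts on charges by an element of $\SL_2(\Z)$ and on phases by an increasing lift of this element. Both actions can be chosen independently of $k$ and $C$.
\item[(C3)] The objects of $\cP(\phi)$ of primitive charge are simple in $\cP(\phi)$ and are classified by their determinants, which are arbitrary line bundles of the right degree. All Ext groups between two non-isomorphic ones vanish.
\end{itemize}

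We also use twisted complexes \cite{BK}, \cite[Chapter I]{Sei}. Let $F_1,\dots,F_p$ be objects of $D^b(C)$. Homotopy transfer from \v{C}ech cochains gives $\bigoplus_{i,j}\Ext^*(F_i,F_j)$ a minimal $A_\infty$-structure $(\mu_r)_{r\geqslant2}$, with $\mu_r$ of degree $2-r$. With the sign conventions of \cite{Sei}, put
\[
\MC(F_1,\dots,F_p)=\Big\{\xi\in\bigoplus_{i<j}\Ext^1(F_i,F_j)\ \Big|\ \sum_{r\geqslant2}\mu_r(\xi,\dots,\xi)=0\Big\}\,.
\]
The sum is finite, so this is an affine scheme. A point $\xi$ defines an iterated extension $F_\xi\in D^b(C)$ of the $F_i$, with $F_1$ as a quotient and $F_p$ as a subobject. Two minimal models are $A_\infty$-isomorphic, so they give isomorphic schemes with the same objects $F_\xi$.

\subsection{Construction of the potential}\label{sec_potential}

Choose phases $\phi_j$ of the $m_j$ in a half-open interval of length $2$, and renumber so that $\phi_1\geqslant\dots\geqslant\phi_n$. A \emph{collection} is a choice of objects $S_j\in\cP(\phi_j)$ of charge $m_j$. It is \emph{$K$-independent} if the classes of the $S_j$ in $K_0(C)=\Z\oplus\operatorname{Pic}(C)$ satisfy no linear relation with integer coefficients $a_j$ such that $0<\sum|a_j|\leqslant K$. It is \emph{independent} if this holds for all $K$. Over $\CC$, very general determinants give an independent collection, by (C3).

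Take a $2$-independent collection and $i<j$. By (C1) and (C3) there are three cases.
\begin{itemize}
\item If $0<\phi_i-\phi_j<1$, then $\Ext^*(S_i,S_j)$ lies in degree $1$ and has dimension $\langle m_i,m_j\rangle$. We identify the arrows $i\to j$ with a basis of it.
\item If $1<\phi_i-\phi_j<2$, then $\Ext^*(S_i,S_j)$ lies in degree $2$ and has dimension $\langle m_j,m_i\rangle$. We identify the arrows $j\to i$ with a basis of its dual, and call them \emph{backward}.
\item If $\phi_i-\phi_j\in\{0,1\}$, then $\Ext^*(S_i,S_j)=0$ and no arrow joins $i$ and $j$.
\end{itemize}
We define
\[
W\coloneqq\sum b\big(\mu_r(a_r,\dots,a_1)\big)\,ba_r\cdots a_1\,,
\]
where the sum is over the oriented cycles $ba_r\cdots a_1$ of $Q_\fm$ in which $b$ is the only backward arrow. This is a finite sum, and it is linear in the backward arrows. In other words, these arrows form a cut.

\subsection{The quiver Donaldson-Thomas side}

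We take $k=\CC$ and follow the definition of motivic invariants for potentials with a cut in \cite[\S1]{MMNS}. Let $e(X;a,b)$ be the Hodge-Deligne polynomial of the compactly supported cohomology of a variety $X$. The $\chi_y$-genus, at $y=-q$, is $e_q(X)=e(X;q,1)$. We put $v=-q^{\frac12}$ and work with formal series in symbols $x^d$, $d\in\NN^n$, such that
\[x^dx^{d'}=v^{\langle m_d,m_{d'}\rangle}x^{d+d'}\,.\]
We write $x_j$ for the symbol of the $j$-th basis vector.

Let $R_d$ be the space of representations of $Q_\fm$ of dimension $d$, let $G_d=\prod_j\GL_{d_j}$, and let $W_d\colon R_d\to\CC$ be the trace of $W$. Given a linear form $\theta$ with $\theta(d)=0$, let $R_d^\theta$ be the semistable locus, on which $\theta\leqslant0$ for all subrepresentations. Put
\[
\cA^\theta=\sum_{\theta(d)=0}v^{\dim G_d-\dim R_d}\,
\frac{e_q(R_d^\theta\cap W_d^{-1}(0))-e_q(R_d^\theta\cap W_d^{-1}(1))}{e_q(G_d)}\,x^d\,,
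\]
and write $\cA$ for this series when $\theta=0$. The Harder-Narasimhan factorization of \cite{KS}, which holds for potentials with a cut \cite[\S1]{MMNS}, reads in our conventions
\begin{equation}\label{eq_HN}
\cA=\cA_-^\theta\,\cA^\theta\,\cA_+^\theta\,,
\end{equation}
where $\cA_\pm^\theta-1$ only involves $x^d$ with $\pm\theta(d)>0$. By induction on $|d|$, a factorization with these supports is unique.

Put $X_d=\MC(S_1^{\oplus d_1},\dots,S_n^{\oplus d_n})$. The function $W_d$ is linear in the backward arrows, and its coefficients are the equations of $X_d$. Therefore
\begin{equation}\label{eq_reduction}
\cA=\sum_dv^{\varrho(d)}\frac{e_q(X_d)}{e_q(G_d)}x^d\,,\qquad
\varrho(d)=\sum_id_i^2+\sum_{i<j}\chi(S_i,S_j)d_id_j\,.
\end{equation}

For $m\in\R^2\setminus\{0\}$, put $\theta_m(d)=\langle m_d,m\rangle$. If $\theta=\theta_m$, the $x^d$ occurring in $\cA^\theta$ commute. The rational and the integral refined Donaldson-Thomas invariants are then defined by
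\[
\log\cA^\theta=-\sum_{d\neq0}\frac{\overline\Omega_d^{\,\theta}(q^{\frac12})}{q^{\frac12}-q^{-\frac12}}\,x^d
=-\sum_{d\neq0}\sum_{\ell\geqslant1}\frac{\Omega_d^\theta(q^{\frac\ell2})}{\ell(q^{\frac\ell2}-q^{-\frac\ell2})}\,x^{\ell d}\,.
\]
They agree for $d$ primitive. For example, a single vertex has the series
\begin{equation}\label{eq_dilog}
\EE(x)=\sum_{r\geqslant0}\frac{v^{r^2}x^r}{e_q(\GL_r)}
=\exp\Big(-\sum_{\ell\geqslant1}\frac{x^\ell}{\ell(q^{\frac\ell2}-q^{-\frac\ell2})}\Big)\,.
\end{equation}

The anti-attractor stability for $d$ is $\theta_{m_d}$, and the attractor stability is $\theta_{-m_d}$. The invariant $\Omega_\beta^{Y/D_1}$ of Theorem \ref{thm_relative} is the anti-attractor invariant of $d(\beta)$, for the potential of any independent collection. If $Q_\fm$ is acyclic, then $W=0$, and by \cite{MR} the $\Omega_d^\theta$ are the normalized intersection Poincar\'e polynomials used in \cite{Bou21}.

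\subsection{Statement of the main result}

\begin{thm}\label{thm_main}
Let $\fm$ be any tuple of primitive vectors, and let $W$ be the potential of an independent collection on a complex elliptic curve. Let $m\in\Z^2$ be primitive and let $d\in\NN^n\setminus\{0\}$.
\begin{enumerate}
\item If $m_d\in\Z_{>0}m$, then, with $q=e^{i\hbar}$,
\[
\overline\Omega_d^{\,\theta_m}(q^{\frac12})=(-1)^{\ell_d+1}\,2\sin\Big(\frac\hbar2\Big)\sum_{g\geqslant0}N_{g,d}^\fm\hbar^{2g-1}\,.
\]
\item If $m_d\in\Z_{\leqslant0}m$, then $\Omega_d^{\theta_m}=1$ if $|d|=1$, and $\Omega_d^{\theta_m}=0$ otherwise.
\end{enumerate}
\end{thm}

\section{Commutation relations in the Hall algebra}\label{sec_hall}

Throughout this section $k$ is a finite field, $q=|k|$, $v$ is either square root of $q$, and $\nu=|C(k)|$.

\subsection{The Hall algebra}

Let $\cH$ be the complex vector space with a basis $[F]$ indexed by the isomorphism classes in $D^b(C)$. Define
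\[
[F][G]=v^{\chi(F,G)-2\chi_{\leqslant0}(F,G)}\sum_{\xi\in\Ext^1(F,G)}[\operatorname{Cone}(\xi)[-1]]\,.
\]
The unit is $[0]$. The next lemma shows in particular that this product is associative.

\begin{lem}\label{lem_product}
For any bracketing of the left-hand side,
\[
[F_1]\cdots[F_p]=v^{\sum_{i<j}(\chi-2\chi_{\leqslant0})(F_i,F_j)}\sum_{\xi\in\MC(F_1,\dots,F_p)(k)}[F_\xi]\,.
\]
\end{lem}

\begin{proof}
We use induction on $p$. Take $\xi'\in\MC(F_1,\dots,F_a)$ and $\xi''\in\MC(F_{a+1},\dots,F_p)$. With its twisted differential, the complex $\bigoplus_{i\leqslant a<j}\Ext^*(F_i,F_j)$ computes $\Ext^*(F_{\xi'},F_{\xi''})$. Its $1$-cocycles are the ways to complete $(\xi',\xi'')$ to a point $\xi$ of $\MC(F_1,\dots,F_p)$, and $F_\xi$ is the extension given by the cohomology class. The space of $1$-coboundaries has dimension $\sum_{i\leqslant a<j}\chi_{\leqslant0}(F_i,F_j)-\chi_{\leqslant0}(F_{\xi'},F_{\xi''})$. Replacing the sum over classes in $[F_{\xi'}][F_{\xi''}]$ by a sum over cocycles gives the formula.
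\end{proof}

Put $\delta_F=[F]/(|\Aut F|\,q^{\chi_{\leqslant-1}(F,F)})$. For sheaves $F$ and $G$, Riedtmann's formula gives
\begin{equation}\label{eq_riedtmann}
\delta_F\delta_G=v^{\chi(F,G)}\sum_M\#\{G'\subset M\mid G'\simeq G,\ M/G'\simeq F\}\,\delta_M\,.
\end{equation}
If all the phases of $F$ are smaller than all those of $G$, then $\Ext^{\geqslant1}(F,G)$ and $\Ext^{\leqslant0}(G,F)$ vanish, so
\begin{equation}\label{eq_split}
[F][G]=v^{-\chi(F,G)}[F\oplus G]\,,\qquad
\delta_{F\oplus G}=v^{\langle\bar F,\bar G\rangle}\delta_F\delta_G\,.
\end{equation}

\subsection{Statement}

A \emph{letter} is a pair $y=(\bar y,\phi_y)$, where $\bar y\in\Z^2\setminus\{0\}$ and $\phi_y$ is a phase of $\bar y$. Let $s_y\in\cH$ be the sum of the $\delta_F$ over the finitely many $F\in\cP(\phi_y)$ of charge $\bar y$. The \emph{mass} of a word $s_{y_1}\cdots s_{y_p}$ is the sum of the Euclidean norms $\|\bar y_a\|$.

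Regarding $v$ and $\nu$ as indeterminates, put
\[\Lambda=\Q\big[v^{\pm1},(v^{2j}-1)^{-1}\mid j\geqslant1\big]\,,\]
and let $\cF$ be the free associative $\Lambda[\nu]$-algebra on the symbols $s_y$. Each triple $(k,v,C)$ gives an evaluation map $\cF\to\cH$, which we omit from the notation.

Let $e$ be a primitive vector with phase $\phi$. We consider a series $\Gamma=1+\sum_{j\geqslant1}\Gamma_ju^j$ of one of two types:
\begin{itemize}
\item[(a)] $\Gamma_j=v^{j^2}\delta_{G^{\oplus j}}$, for some $G\in\cP(\phi)$ of charge $e$;
\item[(b)] $\Gamma_j=s_{(je,\phi)}$.
\end{itemize}

\begin{prop}\label{prop_comm}
For each type and each letter $y$, there are elements $P_{y,j}\in\cF$, independent of $k$, $v$, $C$ and $G$, such that
\[\Gamma s_y=\Big(s_y+\sum_{j\geqslant1}P_{y,j}u^j\Big)\Gamma\]
in $\cH[\![u]\!]$, with the following properties.
\begin{enumerate}
\item If $|\phi_y-\phi|>1$, then $P_{y,j}=0$. Otherwise $P_{y,j}$ only involves letters with phases in $[\phi-1,\phi+1]$.
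\item For type \textup{(b)} and $\phi_y<\phi$, the element $P_{y,j}$ is divisible by $\nu$, and its words have mass less than $\|\bar y\|+j\|e\|$.
\end{enumerate}
\end{prop}

The rest of this section proves Proposition \ref{prop_comm}. By (C2) we may assume that $\phi=1$, $e=(1,0)$ and $G=\cO_p$ with $p\in C(k)$. This replaces the norm by another Euclidean norm, which does not affect the argument. We write $\psi=\phi_y$ and treat the possible values of $\psi$ in turn. A torsion sheaf is \emph{admissible} if it occurs in $\Gamma$. We will need the zeta function of $C$,
\[\zeta(u)=1+\frac{\nu u}{(1-u)(1-qu)}\,.\]

\subsection{Vector bundles}

Assume that $0<\psi<1$. For a vector bundle $U$ of rank $r$, put
\[
T_j\delta_U=\kappa_{r,j}\sum_V\#\{U'\subset V\mid U'\simeq U,\ V/U'\text{ admissible of length }j\}\,\delta_V\,.
\]
Here $V$ runs over vector bundles, $\kappa_{r,j}=v^{j^2-jr}$ for type (a), and $\kappa_{r,j}=v^{-jr}$ for type (b). Let $T=\sum_{j\geqslant0}u^jT_j$.

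\begin{lem}\label{lem_hecke}
We have $\Gamma\delta_U=T(\delta_U)\Gamma$. In particular, $T$ is multiplicative on the subalgebra spanned by vector bundles.
\end{lem}

\begin{proof}
Consider the coefficient of $\delta_{V\oplus B}$ in $\Gamma_{i+j}\delta_U$, where $V$ is a bundle and $B$ is torsion of length $i$. A subsheaf of $V\oplus B$ isomorphic to $U$ is the graph of a map $f\colon U'\to B$, with $U'\subset V$ of colength $j$. For type (b), all $q^{ir}$ maps $f$ are counted. For type (a), the quotient must be killed by the ideal of $p$. This means that $B$ and $V/U'$ are admissible and that $f$ vanishes on $V(-p)$, which leaves $q^{i(r-j)}$ maps.

The twist in \eqref{eq_riedtmann} is $v^{-(i+j)r}$, and $\delta_{V\oplus B}=v^{-ir}\delta_V\delta_B$. So each $U'$ contributes $\delta_V\delta_B$ with weight $v^{-jr}$ for type (b), and with weight $v^{(i+j)^2-jr-2ij}=\kappa_{r,j}v^{i^2}$ for type (a).
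\end{proof}

Let $w_{r,j}$ be the number of admissible quotients of length $j$ of a bundle of rank $r$. For type (a) it is a Gaussian binomial coefficient. For type (b), the classical count of sublattices gives $\sum_jw_{r,j}u^j=\prod_{i=0}^{r-1}\zeta(q^iu)$, so $w_{r,j}\in\nu\Lambda[\nu]$ for $j>0$.

Call a bundle \emph{high} if its phases lie in $[\psi,1)$, and \emph{low} if they lie in $(0,\psi)$. Let $c_a^+$ and $c_a^-$ be the sums of the $\delta_V$ over the high and the low bundles of charge $a$. These sums are finite, $c_0^\pm=1$, and $c_{\bar y}^+=s_y$. Let $\pr$ be the projection onto the span of the high bundles.

\begin{lem}\label{lem_sector}
The elements $T_jc_a^+$ and $\pr(T_jc_a^-)$ are given by elements of $\cF$ independent of $k,v,C,G$, whose words have total charge $a+je$ and letters with phases in $[\psi,1)$. For type \textup{(b)} and $j>0$, they are divisible by $\nu$.
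\end{lem}

\begin{proof}
By \eqref{eq_split}, each $c_a^+$ has an expression of this kind. Also by \eqref{eq_split},
\[\sum_{a'+a''=a}v^{\langle a',a''\rangle}c_{a'}^-c_{a''}^+\]
is the infinite sum of the $\delta_U$ over all bundles $U$ of charge $a$, each $U$ occurring in exactly one term. We apply $\pr\circ\,T_j$, which kills all but finitely many of the $\delta_U$.

A bundle with a high subsheaf of full rank is high, so $T$ preserves the span of the high bundles. If a bundle has a high subbundle, it is high exactly when the quotient is. So $\pr(fg)=\pr(f)g$ whenever $g$ lies in the span of the high bundles. Writing $r$ for the rank of $a$, we obtain from Lemma \ref{lem_hecke}
\begin{equation}\label{eq_recursion}
\kappa_{r,j}w_{r,j}\,c_{a+je}^+=\sum_{\substack{a'+a''=a\\ j'+j''=j}}v^{\langle a',a''\rangle}\pr(T_{j'}c_{a'}^-)\,T_{j''}c_{a''}^+\,.
\end{equation}
A term on the right vanishes unless $a'+j'e$ and $a''$ both lie in the cone spanned by $\bar y$ and $e$. This leaves a finite set of terms, independent of $k$ and $C$.

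We argue by induction on $r$, the case $r=0$ being trivial. For $r>0$, the terms with $a'=0$ or $a''=0$ add up to $T_jc_a^++\pr(T_jc_a^-)$. One of $c_a^+$ and $c_a^-$ is zero, according to the phase of $a$. In the other terms both factors have smaller rank. So \eqref{eq_recursion} gives the required expression. For type (b) and $j>0$, the left-hand side is divisible by $\nu$. So is each of the other terms, since $j'>0$ or $j''>0$.
\end{proof}

We take $P_{y,j}=T_jc_{\bar y}^+$. The letters of a word of $P_{y,j}$ have charges $\lambda_i\bar y+\lambda_i'e$, where $\lambda_i>0$, $\lambda_i'\geqslant0$, $\sum\lambda_i=1$ and $\sum\lambda_i'=j$. The triangle inequality is strict for a letter with $\lambda_i'>0$. This gives the bound on the mass.

\subsection{Shifted torsion sheaves}

Assume that $\psi=0$. Put $\sigma_\ell=s_{(-\ell e,0)}$ for $\ell>0$, $\sigma_0=1$, and $\sigma_\ell=0$ for $\ell<0$. For torsion sheaves $B$ and $B'$, the definition of the product and \eqref{eq_split} give
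\[[B]\,[B'[-1]]=\sum_{f\colon B\to B'}[(\coker f)[-1]]\,[\ker f]\,.\]
The Euler form vanishes on torsion sheaves. So the stack of extensions of one fixed torsion sheaf by another has weighted cardinality $|\Ext^1|/|\Hom|=1$. Summing over $B'$ with weights $|\Aut B'|^{-1}$, and sorting the maps $f$ by their kernels $B_0$, we get
\[[B]\,\sigma_\ell=\sum_{B_0\subset B}\sigma_{\ell-\operatorname{length}(B/B_0)}\,[B_0]\,.\]

We now sum over admissible $B$. For type (b) we use the same count of extensions. For type (a) we use that $k^{i+j}$ has $|\GL_{i+j}|/(q^{ij}|\GL_i||\GL_j|)$ subspaces of dimension $i$. The result is
\[\Gamma\sigma_\ell=\Big(\sum_{j\geqslant0}\gamma_j\sigma_{\ell-j}u^j\Big)\Gamma\,.\]
For type (a), $\gamma_j=v^{j^2}/|\GL_j(k)|$. For type (b), $\gamma_j=\sum_B|\Aut B|^{-1}$, summed over torsion sheaves of length $j$.

For type (b), count the pairs $(B,\cO\to B)$ according to the image, which is the structure sheaf of an effective divisor. This shows that $\gamma(u)=\sum\gamma_ju^j$ satisfies $\gamma(qu)=\zeta(u)\gamma(u)$. Hence $\gamma_j\in\nu\Lambda[\nu]$ for $j>0$. So $P_{y,j}=\gamma_j\sigma_{\ell-j}$ has the required properties for $s_y=\sigma_\ell$.

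\subsection{End of the proof of Proposition \ref{prop_comm}}

Suppose that $\psi<0$. For $F\in\cP(1)$ and $F'\in\cP(\psi)$, we have $\Ext^{\leqslant1}(F,F')=0$. So $[F][F']=v^{\chi(F,F')}[F\oplus F']$, which equals $[F'][F]$ by \eqref{eq_split}. We take $P_{y,j}=0$.

The duality $R\mathcal{H}om(-,\cO)[1]$ induces anti-automorphisms of $\cH$ and $\cF$. It exchanges the phases $\psi$ and $2-\psi$, and it fixes the isomorphism class of every torsion sheaf. It follows that $\Gamma$ commutes with $s_y$ if $\psi=1$ or $\psi>2$.

Finally, let $\cF'\subset\cF$ be generated by the letters with phases in $(1,2]$. For such a letter, duality and the previous cases give $s_y\Gamma=\Gamma\,\omega(s_y)$, with $\omega(s_y)\in s_y+u\cF'[\![u]\!]$. Extend $\omega$ to an algebra endomorphism of $\cF'[\![u]\!]$. It is the identity modulo $u$, so it is invertible, and $\Gamma s_y=\omega^{-1}(s_y)\Gamma$. \qed

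\section{Factorization of the Donaldson-Thomas series}\label{sec_fact}

\subsection{Statement}

Fix an independent collection over $\CC$ and an integer $K\geqslant2$. Throughout this section we discard all monomials $x^d$ and $t^d$ with $|d|>K$.

\begin{prop}\label{prop_fact}
For every $c\in\R$, there is a factorization
\[\cA=\prod_{\psi\in[c,c+2)}g_\psi\,,\]
with $\psi$ increasing from left to right, such that $g_\psi-1$ only involves $x^d$ for which $m_d$ is non-zero and has phase $\psi$. The first factor is $g_c=\prod_j\EE(x_j)$, the product being over the $j$ such that $c$ is a phase of $m_j$.
\end{prop}

We first reduce the computation of $e_q(X_d)$ to point counts. We then show that certain traces in $\cH$ are multiplicative at $\nu=0$, and we express the point counts through these traces.

\subsection{From point counts to Hodge numbers}

A \emph{realization} consists of a finite field $k$, a square root $v$ of $|k|$, an elliptic curve $C$ over $k$, and a $K$-independent collection on $C$ with the charges $m_j$ and the phases $\phi_j$. Each realization has its own schemes $X_d$. A function $f$ on realizations is \emph{universal} if it is the evaluation of an element of $\Lambda[\nu]$. We then write $f|_0\in\Lambda$ for the value of this element at $\nu=0$. We embed $\Lambda$ in $\Q(q^{\frac12})$ by $v=-q^{\frac12}$.

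\begin{lem}\label{lem_katz}
A universal function comes from a unique element of $\Lambda[\nu]$. If $|X_d(k)|$ is universal, then its value at $\nu=0$ is $e_q(X_d)$, computed for the complex collection.
\end{lem}

\begin{proof}
The complex curve, its collection and an affine cover are defined over a finitely generated ring $A\subset\CC$. Semistability and $K$-independence are open conditions. After inverting an element of $A$, every homomorphism from $A$ to a finite field therefore gives realizations. By generic freeness, we may also assume that the \v{C}ech complexes and their cohomology modules are free over $A$. These bounded complexes then contract onto their cohomology over $A$, and homotopy transfer commutes with base change. So there is an $A$-scheme whose fibers are the schemes $X_d$ of the complex collection and of these realizations.

Let $X$ be $X_d$ or the empty scheme, and suppose that $f\in\Lambda[\nu]$ represents $|X(k)|$. Write $f=f_0+vf_1$ with $f_0,f_1$ even in $v$. Both square roots of $|k|$ are allowed, so $f_0$ represents $|X(k)|$ and $f_1$ represents $0$. It is thus enough to treat $f=P(v^2,\nu)/P'(v^2)$, where $P$ and $P'$ are integer polynomials.

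In the Grothendieck ring of $A$-schemes, the class $P'([\mathbb A^1])[X]-P([\mathbb A^1],[C])$ has point count zero for every homomorphism from $A$ to a finite field. Katz's theorem \cite[Theorem 6.1.2]{Kat} says that the complex fiber of such a class has Hodge-Deligne polynomial zero. Hence
\[P'(ab)\,e(X;a,b)=P\big(ab,(1-a)(1-b)\big)\,.\]
For $X$ empty this gives $P=0$, because $ab$ and $(1-a)(1-b)$ are algebraically independent. For $X=X_d$, we set $(a,b)=(q,1)$.
\end{proof}

\subsection{Two twisted traces}

For $h\in\cH$, let $\tau(h)$ be the coefficient of $[0]$ in $h$, and let $I(h)$ be the sum of the coefficients of all the $[F]$. The shift functor acts on $\cH$ and on $\cF$ by algebra automorphisms.

\begin{lem}\label{lem_traces}
The coefficient of $[F]$ in $h$ is $\tau(\delta_{F[1]}h)$. Moreover,
\[\tau(hh')=\tau(h'\cdot h[-2])\,,\qquad I(hh')=I(h'\cdot h[-2])\,.\]
\end{lem}

\begin{proof}
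A cone vanishes only for an isomorphism. So $\tau([F][G])=0$ unless $F\simeq G[1]$, in which case it equals $|\Aut G|\,q^{\chi_{\leqslant-1}(G,G)}$. This gives both statements about $\tau$. Next, $I([F][G])=v^{\chi(F,G)-2\chi_{\leqslant1}(F,G)}$. By Serre duality, $\chi(G,F[-2])=-\chi(F,G)$ and $\chi_{\leqslant1}(G,F[-2])=\chi_{\leqslant1}(F,G)-\chi(F,G)$. So $I([G][F[-2]])$ has the same exponent.
\end{proof}

\begin{lem}\label{lem_words}
For $X\in\cF$, the function $\tau(X)$ is universal, and $\tau(X)|_0$ is the coefficient of the empty word in $X$ at $\nu=0$.
\end{lem}

\begin{proof}
We show that $\tau(X)\in\nu\Lambda[\nu]$ for every non-empty word $X$. Only finitely many masses lie below a given bound. So we can argue by induction on the mass, and then on the number of pairs of letters whose phases are in strictly decreasing order.

If there is no such pair, then $X$ is a combination of non-zero objects, by \eqref{eq_split} and because each $\cP(\phi)$ is abelian and closed under extensions. So $\tau(X)=0$. Otherwise $X$ contains a subword $s_{(re,\phi)}s_y$ with $e$ primitive and $\phi_y<\phi$. Proposition \ref{prop_comm} for type (b) gives
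\[s_{(re,\phi)}s_y=s_ys_{(re,\phi)}+\sum_{j=1}^rP_{y,j}\Gamma_{r-j}\,.\]
The first term has the same mass and one pair fewer in decreasing order. The other terms are $\nu$ times combinations of words of smaller mass, possibly empty.
\end{proof}

\subsection{Multiplicativity}

Let $S_j^c$ be the even shift of $S_j$ whose phase lies in $[c,c+2)$. In each realization, put
\[\Theta_c=\prod_j\Big(\sum_{r\geqslant0}v^{r^2}\delta_{(S_j^c)^{\oplus r}}\,t_j^r\Big)\,,\]
with the phases decreasing from left to right. Factors of equal phase commute. The objects occurring in $\Theta_c$ have phases in $[c,c+2)$. Those occurring in the coefficient of $t^d$ have the same class in $K_0(C)$ as $\bigoplus S_j^{\oplus d_j}$. By $K$-independence, $\tau(\Theta_c)=1$.

We adjoin the central variables $t_j$ to $\cF$, and write $\ft=(t_1,\dots,t_n)$, so that $\ft^{K+1}=0$.

\begin{lem}\label{lem_mult}
For $X\in\cF$, the coefficients of $\tau(X\Theta_c)$ are universal. The map $\rho(X)=\tau(X\Theta_c)|_0$ is a ring homomorphism.
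\end{lem}

\begin{proof}
Put $J=[c-1,c+3]$. Applying Proposition \ref{prop_comm} for type (a) to each factor of $\Theta_c$, we get an algebra endomorphism $\alpha$ of $\cF$ such that $\Theta_cX=\alpha(X)\Theta_c$ in every realization. It is the identity modulo $\ft$, it fixes the letters with phases outside $J$, and it preserves the subalgebra generated by the letters with phases in $J$. Define an algebra endomorphism of $\cF$ by $\cR(X)=\alpha(X[-2])$. By Lemma \ref{lem_traces},
\begin{equation}\label{eq_rotation}
\tau(X\Theta_c)=\tau(\Theta_c\cdot X[-2])=\tau(\cR(X)\Theta_c)\,.
\end{equation}

Let $\cG$ be the subalgebra generated by the $t_j$ and the letters of phase $\leqslant c+3$. Define $\cG'\subset\cG$ in the same way with the letters of phase $<c-1$. Both are stable under $\cR$, and $\cR$ is the shift $[-2]$ on $\cG'$. Every letter, and hence every element of $\cF$, is sent into $\cG$ by some power of $\cR$. On $\cG$, the map $\cR$ agrees with $[-2]$ modulo $\ft\cG$. So $\cR^3(\cG)\subset\cG'+\ft\cG$, and therefore $\cR^{3(K+1)}(\cG)\subset\cG'$. We conclude that for every $X$, we have $\cR^p(X)\in\cG'$ for all large $p$.

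An element $X'\in\cG'$ evaluates to a combination of objects $F$ with phases $<c-1$. If $G$ occurs in $\Theta_c$, then $F\simeq G[1]$ forces $F=G=0$. So $\tau(X'\Theta_c)=\tau(X')\tau(\Theta_c)=\tau(X')$. With \eqref{eq_rotation}, this gives
\[\tau(X\Theta_c)=\tau(\cR^p(X))\qquad\text{for }p\gg0\,.\]
By Lemma \ref{lem_words}, this is universal, and $\rho(X)$ is the coefficient of the empty word in $\cR^p(X)$ at $\nu=0$. Both $\cR^p$ and this coefficient are multiplicative.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop_fact}}

When $c$ decreases, $\Theta_c$ changes by moving its leftmost factors to the right and shifting them by $[-2]$. By Lemma \ref{lem_traces}, $I(\Theta_c)$ is therefore independent of $c$. We compute it for a value of $c$ such that $S_j^c=S_j$ for all $j$. Since $\Ext^{\leqslant0}(S_i,S_j)=0$ for $i<j$, Lemma \ref{lem_product} gives
\begin{equation}\label{eq_count}
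I(\Theta_c)=\sum_dv^{\varrho(d)}\frac{|X_d(k)|}{|G_d(k)|}\,t^d\,.
\end{equation}

Now let $c$ be arbitrary. By Lemma \ref{lem_traces}, $I(\Theta_c)=\sum_F\tau(\delta_{F[1]}\Theta_c)$. Decomposing each $F$ according to its phases and using \eqref{eq_split}, we get
\begin{equation}\label{eq_types}
I(\Theta_c)=\sum_{p\geqslant0}\ \sum_{y_1,\dots,y_p}v^{\sum_{a<b}\langle\bar y_a,\bar y_b\rangle}\,\tau\big(s_{y_1}[1]\cdots s_{y_p}[1]\,\Theta_c\big)\,,
\end{equation}
where $c\leqslant\phi_{y_1}<\dots<\phi_{y_p}<c+2$.

The sequences that contribute lie in a finite set independent of the realization. To see this, let $o$ be the origin of $C$ and put $\eta(F)=\dim\Ext^*(\cO\oplus\cO_o,F)$. This function is additive on direct sums and subadditive on triangles. It satisfies $\eta(F)\geqslant|\deg F|+|\rk F|$, with a difference of at most $2$ for $F=S_j$. Hence the masses of the contributing sequences are bounded in terms of $\fm$ and $K$.

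By Lemma \ref{lem_mult}, the coefficients of \eqref{eq_types} are universal. By \eqref{eq_count}, Lemma \ref{lem_katz} and \eqref{eq_reduction}, their values at $\nu=0$ are the coefficients of $\cA$. Moreover, at $\nu=0$ the trace in \eqref{eq_types} becomes $\prod_a\rho(s_{y_a}[1])$.

The trace $\tau(s_y[1]\Theta_c)$ is the sum of the coefficients in $\Theta_c$ of the objects of $\cP(\phi_y)$ of charge $\bar y$. So $\rho(s_y[1])$ only involves $t^d$ with $m_d=\bar y$. Let $g_\psi$ be obtained from $1+\sum_{\phi_y=\psi}\rho(s_y[1])$ by replacing each $t^d$ with $x^d$. The power of $v$ in \eqref{eq_types} is the one that arises in multiplying the $x^d$. Hence $\cA=\prod_\psi g_\psi$.

It remains to compute $g_c$. Write $\Theta_c=\Theta'\Theta''$, where $\Theta''$ collects the factors of phase $c$. An object $F$ occurring in the coefficient of $t^d$ lies in a triangle $F''\xrightarrow{f}F\to F'$. Here $F'$ occurs in $\Theta'$ and has phases $>c$, and $F''$ is the sum of the $(S_i^c)^{\oplus d_i}$ of phase $c$.

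Suppose that $F\in\cP(c)$. Then $F'\simeq\coker f\oplus(\ker f)[1]$, with kernel and cokernel taken in $\cP(c)$. As $c$ is not a phase of $F'$, the cokernel is zero. The object $F''$ is semisimple, so $\ker f$ is a direct summand of it. Now $F'\oplus\ker f$ has class zero in $K_0(C)$. This is a relation between the $S_j$ with non-negative coefficients of sum at most $K$, so all its coefficients vanish. Thus the part of $\Theta_c$ supported on $\cP(c)$ is exactly $\Theta''$, and $g_c$ is the stated product of series \eqref{eq_dilog}. \qed

\section{End of the proof of Theorems \ref{thm_main} and \ref{thm_relative}}\label{sec_end}

We continue to work up to an arbitrary order $K$. Let $m$ be primitive, with phase $\phi$, and apply Proposition \ref{prop_fact} with $c=\phi-1$. Let $g_-$ and $g_+$ be the products of the factors with phases in $(\phi-1,\phi)$ and $(\phi,\phi+1)$. Then $g_\pm-1$ is supported on $\pm\theta_m>0$, and
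\[\cA=g_c\,g_-\,g_\phi\,g_+=(g_cg_-g_c^{-1})\,(g_cg_\phi)\,g_+\,.\]
By the uniqueness of \eqref{eq_HN},
\[\cA^{\theta_m}=\cI_m\cJ_m\,,\qquad\cI_m=\prod_{j:\,m_j=-m}\EE(x_j)\,,\]
where $\cJ_m-1$ only involves $x^d$ with $m_d\in\Z_{>0}m$. Taking logarithms and using \eqref{eq_dilog} proves Theorem \ref{thm_main}(2).

As a function of $m'\in\R^2\setminus\{0\}$, the series $\cA_-^{\theta_{m'}}$ is locally constant away from finitely many rational lines. Take $m'$ and $m''$ close to $m$, with $m',m,m''$ in clockwise order. Then $\theta_{m'}$ is negative on the support of $\cI_m-1$ and positive on that of $\cJ_m-1$. The signs are opposite for $\theta_{m''}$. The series $\cI_m$ and $\cJ_m$ commute, so the uniqueness of \eqref{eq_HN} gives
\[\cA_-^{\theta_{m'}}=\cA_-^{\theta_m}\cI_m\,,\qquad\cA_-^{\theta_{m''}}=\cA_-^{\theta_m}\cJ_m\,.\]
Crossing $m$ clockwise thus multiplies $\cA_-$ on the right by $\cI_m^{-1}\cJ_m$. After a full turn, we get
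\begin{equation}\label{eq_consistent}
\prod_m\cI_m^{-1}\cJ_m=1\,,
\end{equation}
with the factors in clockwise order. This holds to all orders.

If $m_d=(a,b)$, then $(-1)^{\ell_d}=(-1)^{ab+a+b}$. It follows that
\[x^d\mapsto(-1)^{\ell_d}t^dz^{m_d}\]
is an algebra homomorphism to the quantum torus of Theorem \ref{thm_vertex}. By \eqref{eq_dilog}, it sends $\log\cI_m$ to $H_m^{\mathrm{in}}$. It sends $\log\cJ_m$ to $H_m^{\mathrm{out}}$, with
\[h_d=\frac{(-1)^{\ell_d+1}\,\overline\Omega_d^{\,\theta_m}(q^{\frac12})}{2i\sin(\frac\hbar2)}\,.\]
By \eqref{eq_consistent}, Theorem \ref{thm_vertex} applies and gives $h_d=-i\sum_gN_{g,d}^\fm\hbar^{2g-1}$. This is Theorem \ref{thm_main}(1).

Theorem \ref{thm_relative} follows from Proposition \ref{prop_points}. If $d(\beta)\notin\NN^n$, both sides vanish. Otherwise we apply Theorem \ref{thm_main}(1) to the primitive vector $d(\beta)$, for which $\overline\Omega=\Omega$. \qed

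\section{Examples}\label{sec_examples}

\subsection{Negative definite boundaries}\label{ex_negative}

If $Q_\fm$ is acyclic, it has a source $i$, and all the $m_j$ lie in the half-plane $\langle m_i,-\rangle\geqslant0$. Some non-constant toric monomial then has no pole along the divisors containing the blown-up points. Its polar divisor on $Y_\fm$ is non-zero, is supported on the boundary, and has non-negative self-intersection. So the boundary is not negative definite.

The boundary of $Z$ is negative definite as soon as, on $Y$,
\[D_1^2<0\qquad\text{and}\qquad D_1^2\,(D_2^2-\beta\cdot D_2)>4\,.\]
Corner blow-ups and deformations preserve this property. In this range, the theorem of \cite{Bou21} applies to no toric model, and Theorem \ref{thm_relative} applies to all of them.

\subsection{$\F_1(1,3)$, $\F_1(0,4)$ and $\F_N(-N,N+4)$}

These are the examples with oriented cycles in \cite[\S6]{Bou21}, labelled by $Y(D_1^2,D_2^2)$. Put $r=1$, $2$ and $N+2$ respectively, and $s=\beta\cdot D_2$. Up to $\SL_2(\Z)$, the tuple $\fm$ consists of $(0,1)$, $(-r,-1)$ and $s$ copies of $(1,0)$. We take the collection
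\[\cO[2]\,,\quad L[1]\,,\quad\cO_{p_1},\dots,\cO_{p_s}\,,\]
with $\deg L=r$ and very general points $p_j$. The only products are the compositions $\Hom(L,\cO_{p_j})\otimes H^0(L)\to\Hom(\cO,\cO_{p_j})$. This gives the potential written in the Introduction.

For instance, take $\F_N(-N,N+4)$ and let $\beta$ be the class of a section. Then $d(\beta)=(1,\dots,1)$ and $w=\beta\cdot D_1=s-r$. By \eqref{eq_HN} and the commutativity of the monomials in $\cA^\theta$, a small perturbation of $\theta$ vanishing on $d(\beta)$ does not change the invariant. We make $\theta$ slightly negative on the last $s$ vertices. Semistability then means that all the $b_j$ and at least one $c_j$ are non-zero. The $r$ equations $\partial W/\partial a_i=0$ cut out $\PP^{w-1}$ in $\PP^{s-1}$. So
\[\Omega_\beta^{Y/D_1}(q^{\frac12})=(-1)^{w-1}\frac{q^{\frac w2}-q^{-\frac w2}}{q^{\frac12}-q^{-\frac12}}\,,\qquad N_{0,\beta}^{Y/D_1}=w\,.\]

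\subsection{The triangle with $3$, $4$ and $5$ arrows}\label{ex_triangle}

Take $\fm=((0,1),(-3,-2),(5,2))$. There are $3$ arrows $1\to2$, $4$ arrows $2\to3$ and $5$ arrows $3\to1$. With a generic potential, this is the example of non-trivial attractor invariants given in \cite{AB}, following \cite{DM}. For $d=(1,1,1)$, the anti-attractor stability is $\theta=(-2,1,1)$.

A cubic potential defines five equations of bidegree $(1,1)$ on $\PP^2\times\PP^3$. Let $\Sigma$ be their zero locus. A representation is $(-\theta)$-semistable exactly when it is generated at the first vertex, so $\Omega_d^{-\theta}=e_q(\Sigma)$. The smaller dimension vectors are supported on acyclic subquivers. By \eqref{eq_HN}, the difference $\Omega_d^\theta-\Omega_d^{-\theta}$ is therefore independent of the potential. By Theorem \ref{thm_main}, it is the Gromov-Witten side of the correspondence.

For our potential, take the collection $\cO[2]$, $V[1]$, $V'$, where $V$ and $V'$ are stable of rank $2$ and of degrees $3$ and $5$. Then $\Sigma$ parametrizes non-zero maps $\cO\to V\to V'$ with zero composition, up to scalars. A line bundle of degree $3$ has no non-zero map to $V'$, so the section must vanish somewhere. By stability it vanishes at a single point $p$. For each $p$ there is one such section, and one map to $V'$ from the quotient line bundle of degree $2$. Thus $\Sigma$ is parametrized by $C$, in agreement with $e_q(\Sigma)=0$.

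For a generic cubic potential, $\Sigma$ consists of $\binom52=10$ points. The two sides of Theorem \ref{thm_main}(1) then differ by $10$, even at $q=1$. Finally, $\Sigma$ is non-empty for every cubic potential, so its virtual Poincar\'e polynomial is never zero. With that polynomial in place of $e_q$, no cubic potential on this quiver satisfies the correspondence.

\end{document}
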